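\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathcal{S}^{p-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\operatorname{op}_\eps}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\tg}{{}^t\nabla g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Wigner measures and conical singularities]{Elementary analysis of Wigner measures for potentials with conical singularities}
\author{Claude}
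\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chabu's theorem on the semiclassical limit of the
Schr\"odinger equation with a conical potential. The Wigner measures obey a
Liouville equation with two regimes, one on the cotangent bundle of the singular
manifold and one outside it, and the mass on that bundle satisfies an asymmetry
condition. The proof uses neither two-microlocal calculus nor changes of
coordinates. It rests on a pointwise commutator bound and an integration by
parts. It also shows that, on a curved singular manifold, the asymmetry condition
must include a centrifugal term. An example shows that the condition is false
without this term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Initial considerations}
A classical particle of unit mass in a smooth potential $V$ follows the integral
curves of the vector field
\[
X=\xi\cdot\partial_x-\nabla V(x)\cdot\partial_\xi
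\]
on the phase space $\R^{2d}$. Its quantum counterpart is a solution
$\Psi^\eps\in C(\R,L^2(\R^d))$, in the sense of distributions, of
\begin{equation}\label{eq:schr}
i\eps\partial_t\Psi^\eps=-\frac{\eps^2}{2}\Delta\Psi^\eps+V\Psi^\eps,
\qquad \|\Psi^\eps_t\|_{L^2(\R^d)}=1,\qquad 0<\eps\leqslant1 .
\end{equation}
The two descriptions are compared through the Wigner transform
\[
W^\eps(t,x,\xi)=\frac1{(2\pi)^d}\int_{\R^d}e^{iy\cdot\xi}\,
\Psi^\eps_t\Big(x-\frac{\eps y}2\Big)\,
\overline{\Psi^\eps_t\Big(x+\frac{\eps y}2\Big)}\,dy .
\]
A \emph{Wigner measure} is a limit $\mu$ of $W^\eps$ in
$\mathcal D'(\R\times\R^{2d})$ along a sequence $\eps\to0$. It is a positive
Radon measure, and for smooth $V$ it solves the Liouville equation
$(\partial_t+X)\mu=0$; see \cite{LP,GMMP}.

\subsection{Statement of the problem}
We consider \emph{conical potentials}
\begin{equation}\label{eq:V}
V(x)=V_S(x)+|g(x)|\,F(x),
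\end{equation}
under the following assumptions.
\begin{itemize}
\item The functions $V_S,F:\R^d\to\R$ and $g:\R^d\to\R^p$ are smooth, with
$1\leqslant p\leqslant d$.
\item The Jacobian matrix $\nabla g$ has rank $p$ on $\Lambda=\{g=0\}$.
\item $|V(x)|\leqslant C(1+|x|)^N$ for some $N\geqslant2$. This is only a
convenience; see Remark~\ref{rem:growth}.
\end{itemize}
Nothing is required of the initial data beyond normalization.

The force is undefined on $\Lambda$, and classical trajectories may branch on
\[
\Omega=\{(x,\xi): g(x)=0,\ \nabla g(x)\,\xi=0\},
\]
which the Euclidean metric identifies with $T^*\Lambda$. Rougher potentials are
treated in \cite{AFFGP}, but on average over the initial data. For individual
data, Fermanian-Kammerer, G\'erard and Lasser \cite{FGL} proved that the Liouville
equation holds away from $\Omega$. Chabu \cite[Theorem~1.2]{Ch} then described
what happens on $\Omega$. Both works straighten $\Lambda$ and use two-microlocal
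measures, one of which takes values in the trace class operators. For
hypersurfaces, Galkowski and Wunsch \cite{GW} use only basic pseudodifferential
calculus. At tangential points, however, they need the gradient of $V$ to be
continuous, which excludes a conical singularity.

Our purpose is to prove Chabu's theorem from the existence of ordinary Wigner
measures alone.

\subsection{First question: the dynamics}
For $x\in\Lambda$, let $\Pi$ be the orthogonal projector onto $\ker\nabla g(x)$.
The normal projector and the second fundamental form of $\Lambda$ are
\[
\Pi^\perp=\tg\,(\nabla g\,\tg)^{-1}\nabla g,
\qquad
\II(\xi,\xi)=-\,\tg\,(\nabla g\,\tg)^{-1}\,\nabla^2g(\xi,\xi).
\]
Differentiating $g(x(t))=0$ twice shows that a curve on $\Lambda$ has normal
acceleration $\II(\dot x,\dot x)$. Hence the Hamiltonian vector field of
$\frac12|\xi|^2+V_S|_\Lambda$ on $T^*\Lambda$ is, in Cartesian coordinates,
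\[
X_\Lambda=\xi\cdot\partial_x+\big(\II(\xi,\xi)-\Pi\nabla V_S(x)\big)\cdot\partial_\xi .
\]

\begin{theorem}\label{th:main}
Let $V$ be as in \eqref{eq:V}, and let $\mu$ be a Wigner measure of solutions of
\eqref{eq:schr}. Then $\mu$ does not charge $\{g=0,\ \nabla g\,\xi\neq0\}$, and
for every $a\in C_0^\infty(\R\times\R^{2d})$,
\begin{equation}\label{eq:dyn}
\int_{\R\times\Omega}(\partial_t+X_\Lambda)a\,d\mu
+\int_{\R\times\Omega^c}(\partial_t+X)a\,d\mu=0 .
\end{equation}
Moreover, there is a positive measure $\nu$ on $\R\times\Omega\times\Sp$ such that
\[
\mathbf 1_\Omega\,\mu=\int_{\Sp}\nu(t,x,\xi,d\omega),
\]
and which satisfies, in $\mathcal D'(\R\times\Omega)$, the asymmetry condition
\begin{equation}\label{eq:asym}
\int_{\Sp}\Big(\Pi^\perp\nabla V_S(x)+\II(\xi,\xi)+F(x)\,\tg(x)\,\omega\Big)\,
\nu(t,x,\xi,d\omega)=0 .
\end{equation}
\end{theorem}

The measure $\nu$ that we construct is the limiting distribution of the direction
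$g/|g|$ from which the mass concentrates on $\Lambda$; see Lemma~\ref{lem:nu}.

\subsection{Second question: the curvature}
In \cite{Ch}, the points of $\Omega$ are written $(\sigma,\zeta)$, the vector
$\Pi^\perp\nabla V_S$ is written $\nabla_\rho V_S$, and $\Sp$ is identified with
the normal sphere $N_\sigma\Lambda/\R_*^+$. With this dictionary,
\eqref{eq:dyn} is Chabu's equation, whose first operator has to be understood as
the Liouville operator of $V_S|_\Lambda$ on the manifold $T^*\Lambda$. When
$\Lambda$ is flat, $\II=0$ and Theorem~\ref{th:main} is exactly
\cite[Theorem~1.2]{Ch}.

When $\Lambda$ is curved, the two statements differ: the asymmetry condition in
\cite{Ch} does not contain $\II(\xi,\xi)$. \emph{Without this term the statement
is false.} Example~\ref{ex:helix} satisfies all the hypotheses of \cite{Ch}, and
no measure $\nu$ fulfils the uncorrected condition there. The term is lost in
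\cite[Section~4.2]{Ch}. After $\Lambda$ is straightened, the Laplacian has variable
coefficients, and their derivatives are omitted from the Poisson bracket. (All our
references are to the arXiv version of \cite{Ch}.) The same curvature term appears
in the glancing condition of \cite[Section~3.2]{GW}.

\subsection{Structure of the article}
Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:proof} proves
Theorem~\ref{th:main}, and Section~\ref{sec:ex} gives an application and the
example.

The proof is a conservation law for the filtered wave function
$u^\eps=\op(a)\Psi^\eps$. All the errors caused by the singularity carry the same
weight $w_\eps=\eps(\eps^2+|g|^2)^{-1/2}$ (Lemma~\ref{lem:comm}), and an
integration by parts shows that $w_\eps u^\eps\to0$ (Lemma~\ref{lem:layer}). These
two lemmata replace the change of coordinates, the splitting of symbols into three
zones and the operator-valued measure of \cite{FGL,Ch}.

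Several ideas are borrowed. Estimating commutators through their kernels goes back
to Friedrichs and is used in \cite{DL,LP,FGL}. Lemma~\ref{lem:tang} and its
proof by concentrating test functions are due to \cite[Section~2.3]{FGL}. The use
of such test functions in the normal momentum is due to \cite[Section~4.5]{Ch}.
So is the observation that mass with zero normal momentum cannot concentrate at
scale $\eps$, which is obtained there from the operator-valued measure. The
arctangent multiplier is the classical positive commutator of Kato and Putnam.
Lemma~\ref{lem:nu} follows the usual construction of Young measures, and the last
step is the computation of a sliding motion in the sense of Filippov \cite{Fi}.

\section{Preliminaries}\label{sec:prelim}

From now on $\mu$ is fixed, and $\eps\to0$ along a sequence that defines it. We
write $z=(t,x,\xi)$. The norm $\|\cdot\|$ and the inner product
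$\langle\cdot,\cdot\rangle$ are those of $L^2(\R_t\times\R^d_x)$.

A \emph{test function} is a real-valued element of $C_0^\infty(\R\times\R^{2d})$.
Every test function $c$ is a difference of squares of test functions, since
$4c=(c+\chi)^2-(c-\chi)^2$ when $\chi=1$ on the support of $c$.

\subsection{Symbolic calculus}
For $a\in C_0^\infty(\R\times\R^{2d})$ we use the standard quantization
\begin{gather*}
\op(a)v(t,x)=\int_{\R^d}k_a(t,x,y)\,v(t,x-\eps y)\,dy,\\
k_a(t,x,y)=\frac1{(2\pi)^d}\int_{\R^d} e^{iy\cdot\xi}a(t,x,\xi)\,d\xi .
\end{gather*}
The kernel $k_a$ is compactly supported in $(t,x)$ and rapidly decreasing in $y$.
By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\Big\|\int(1+|y|)^N|k_a(t,x,y)|\,|v(t,x-\eps y)|\,dy\Big\|
\leqslant C_a\|v\|_{L^\infty(\R,L^2)} .
\end{equation}
The definition also gives $k_{\partial_\xi a}=-iy\,k_a$,
$\varphi(x)\op(a)=\op(\varphi a)$ for smooth $\varphi$, and
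\begin{equation}\label{eq:rules}
\eps\nabla\op(a)=\op(i\xi a+\eps\partial_xa),\qquad
-\frac{i\eps}2[\Delta,\op(a)]=\op\Big(\xi\cdot\partial_xa-\frac{i\eps}2\Delta_xa\Big).
\end{equation}

The only result that we take from semiclassical analysis is the following; see
\cite[Section~1]{GMMP} and \cite[Chapters~4 and~5]{Zw}.

\begin{proposition}\label{prop:wigner}
Let $(v^\eps)$ be bounded in $L^\infty(\R,L^2(\R^d))$. Along a subsequence, there
is a complex Radon measure $m$ on $\R\times\R^{2d}$ such that, for all test
functions $a$ and $b$,
\[
\langle\op(a)v^\eps,\op(b)\Psi^\eps\rangle\longrightarrow\int ab\,dm .
\]
If $v^\eps=\Psi^\eps$, then $m=\mu$.
\end{proposition}

Here $m$ is an off-diagonal entry of the Wigner measure of the pair
$(v^\eps,\Psi^\eps)$, and the formula reflects the rule
$\op(b)^*\op(a)=\op(ab)+\mathcal O(\eps)$.

\subsection{Measures on level sets}

\begin{lemma}\label{lem:level}
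Let $q$ be a real continuous function on $\R\times\R^{2d}$ and let
$\beta\in L^1_{\rm loc}(\mu)$. Suppose that for each test function $a$ there is a
constant $C_a$ such that
\[
\Big|\int h'(q)\,\beta\,a^2\,d\mu\Big|\leqslant C_a\sup|h|
\]
for all bounded smooth $h:\R\to\R$. Then $\beta=0$ $\mu$-almost everywhere on
$\{q=0\}$.
\end{lemma}

\begin{proof}
Take $h(s)=\delta\arctan(s/\delta)$ and let $\delta\to0$. Then $\sup|h|\to0$ and
$h'(q)\to\mathbf 1_{\{q=0\}}$ boundedly, so $\int_{\{q=0\}}\beta a^2d\mu=0$. Squares
span the test functions, hence $\mathbf 1_{\{q=0\}}\beta\mu=0$.
\end{proof}

\section{Establishing the Liouville equation}\label{sec:proof}

Outside the Lebesgue-null set $\Lambda$, put $\hat g=g/|g|$. Then
$\nabla V(x)=G(x,\hat g(x))$, where
\[
G(x,\omega)=\nabla V_S(x)+|g(x)|\nabla F(x)+F(x)\,\tg(x)\,\omega
\]
is locally Lipschitz on $\R^d\times\Sp$. Set
\[
w_\eps(x)=\frac{\eps}{\sqrt{\eps^2+|g(x)|^2}}\leqslant1 .
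\]
We write $r^\eps=\mathcal O(w_\eps)$ when $\|r^\eps/w_\eps\|$ is bounded. Given a
test function $a$, we denote by $K$ the projection of its support on $\R^d_x$.
Constants may depend on $a$. Note that $\eps\leqslant Cw_\eps$ on $K$.

\subsection{The dynamical term}

\begin{lemma}\label{lem:comm}
For every test function $a$ and every polynomial $f$ on $\R^p$,
\begin{align*}
[f(\hat g),\op(a)]\Psi^\eps&=\mathcal O(w_\eps),\\
\frac i\eps[V,\op(a)]\Psi^\eps&=-\nabla V\cdot\op(\partial_\xi a)\Psi^\eps+\mathcal O(w_\eps).
\end{align*}
\end{lemma}

\begin{proof}
Since $iy\,k_a=-k_{\partial_\xi a}$, the two remainders are the integrals of
\[
A=f(\hat g(x))-f(\hat g(x-\eps y)),\qquad
B=i\Big(\frac{V(x)-V(x-\eps y)}\eps-y\cdot\nabla V(x)\Big)
\]
against $k_a(t,x,y)\Psi^\eps(t,x-\eps y)\,dy$. By \eqref{eq:mink}, it suffices to
show that
\[
|A|+|B|\leqslant C(1+|y|)^Nw_\eps(x)
\qquad\text{for $x\in K\setminus\Lambda$ and almost every $y$.}
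\]

If $\eps|y|\geqslant1$, then $|A|\leqslant C\leqslant C\eps|y|$, and the growth
bound on $V$ gives $|B|\leqslant C\eps^{-1}(\eps|y|)^N\leqslant C\eps|y|^N$. This
is enough.

Let $\eps|y|\leqslant1$. For almost every $y$, the point $x_s=x-s\eps y$ lies
outside $\Lambda$ for $s=1$ and for almost every $s\in[0,1]$. For such $s$, the
inequality $\big|\frac u{|u|}-\frac v{|v|}\big|\leqslant\frac{2|u-v|}{|u|}$ gives
\[
|\hat g(x_s)-\hat g(x)|\leqslant C\min\Big(1,\frac{\eps|y|}{|g(x)|}\Big)
\leqslant C(1+|y|)\,w_\eps(x).
\]
As $f$ and $G$ are locally Lipschitz, the same bound holds for $|A|$ and for
$|\nabla V(x_s)-\nabla V(x)|$. As $V$ is locally Lipschitz,
$B=i\int_0^1y\cdot(\nabla V(x_s)-\nabla V(x))\,ds$, and so
$|B|\leqslant C(1+|y|)^2w_\eps(x)$.
\end{proof}

\subsection{The kinetic term}
Let $a$ be a test function and $u^\eps=\op(a)\Psi^\eps$. This function is compactly
supported, smooth in $x$ and, by \eqref{eq:schr}, of class $C^1$ in $t$. Applying
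$\op(a)$ to \eqref{eq:schr} and using \eqref{eq:rules} and Lemma~\ref{lem:comm}, we
find
\[
\partial_tu^\eps-\frac{i\eps}2\Delta u^\eps+\frac i\eps Vu^\eps=S^\eps,
\]
where
\begin{equation}\label{eq:source}
S^\eps=\op(\partial_ta+\xi\cdot\partial_xa)\Psi^\eps
-G(x,\hat g)\cdot\op(\partial_\xi a)\Psi^\eps+\mathcal O(w_\eps).
\end{equation}
In particular, $\|S^\eps\|$ is bounded. Multiply the equation by
$2\varphi(x)\overline{u^\eps}$, with $\varphi$ real and smooth, integrate over
$\R\times\R^d$ and take real parts. This gives
\begin{equation}\label{eq:mass}
-\Im\langle\eps\nabla\varphi\cdot\nabla u^\eps,u^\eps\rangle
=2\Re\langle S^\eps,\varphi u^\eps\rangle .
\end{equation}

\begin{lemma}\label{lem:tang}
One has $\nabla g(x)\,\xi=0$ $\mu$-almost everywhere on $\{g=0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rules} and Proposition~\ref{prop:wigner}, the left-hand side of
\eqref{eq:mass} tends to $-\int(\xi\cdot\nabla\varphi)\,a^2d\mu$. The right-hand
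side is bounded by $C_a\sup|\varphi|$. For each component $g_j$ of $g$, take
$\varphi=h(g_j)$ and apply Lemma~\ref{lem:level} with $q=g_j$ and
$\beta=\nabla g_j\cdot\xi$.
\end{proof}

\subsection{The singular layer}

\begin{lemma}\label{lem:layer}
For every test function $a$, one has $\|w_\eps\op(a)\Psi^\eps\|\to0$. Consequently
$\langle r^\eps,\op(a)\Psi^\eps\rangle\to0$ whenever $r^\eps=\mathcal O(w_\eps)$.
\end{lemma}

\begin{proof}
Let $\gamma=g_1$. There is $c>0$ such that $|\nabla\gamma|\geqslant c$ on
$K\cap\{|g|\leqslant\delta\}$ for all small $\delta$. Take $\chi$ smooth and
supported in the unit ball of $\R^p$, with $0\leqslant\chi\leqslant1$ and $\chi=1$
near $0$. Put
\[
v^\eps=\chi(g/\delta)\,u^\eps=\op\big(\chi(g/\delta)a\big)\Psi^\eps .
\]
For fixed $\delta$, $w_\eps\to0$ uniformly on the support of $1-\chi(g/\delta)$, so
$\|w_\eps(u^\eps-v^\eps)\|\to0$. On the support of $v^\eps$,
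\[
c^2w_\eps^2\leqslant\frac{\eps^2|\nabla\gamma|^2}{\eps^2+\gamma^2}
=\eps\nabla\gamma\cdot\nabla\arctan\frac\gamma\eps .
\]
Multiplying by $|v^\eps|^2$ and integrating by parts, we get
\begin{align*}
c^2\|w_\eps v^\eps\|^2
&\leqslant-\iint\arctan\Big(\frac\gamma\eps\Big)
\Big(\eps\,\Delta\gamma\,|v^\eps|^2
+2\Re\big(\overline{v^\eps}\,\eps\nabla\gamma\cdot\nabla v^\eps\big)\Big)\,dx\,dt\\
&\leqslant C\big(\eps+\|\eps\nabla\gamma\cdot\nabla v^\eps\|\big).
\end{align*}
The constant does not depend on $\delta$, because $|v^\eps|\leqslant|u^\eps|$. By
\eqref{eq:rules} and Proposition~\ref{prop:wigner}, the square of the last norm
tends to $\int(\nabla\gamma\cdot\xi)^2\chi(g/\delta)^2a^2d\mu$. Therefore
\[
\limsup_{\eps\to0}\|w_\eps u^\eps\|^4
\leqslant C\int_{\{|g|\leqslant\delta\}}(\nabla\gamma\cdot\xi)^2a^2\,d\mu .
\]
By Lemma~\ref{lem:tang}, the right-hand side tends to $0$ with $\delta$. The second
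assertion follows from
$\langle r^\eps,u^\eps\rangle=\langle r^\eps/w_\eps,w_\eps u^\eps\rangle$.
\end{proof}

\subsection{The measure of directions}

\begin{lemma}\label{lem:nu}
Along a subsequence, there is a measurable family $(\nu_z)$ of probability measures
on $\Sp$ such that
\begin{equation}\label{eq:nu}
\big\langle\Phi(x,\hat g)\op(a)\Psi^\eps,\op(b)\Psi^\eps\big\rangle
\longrightarrow\int ab\,\Big(\int_{\Sp}\Phi(x,\omega)\,\nu_z(d\omega)\Big)\,d\mu(z)
\end{equation}
for all continuous $\Phi$ on $\R^d\times\Sp$ and all test functions $a,b$. For
$\mu$-almost every $z$ with $x\notin\Lambda$, $\nu_z$ is the Dirac mass at
$\hat g(x)$.
\end{lemma}

\begin{proof}
Let $f$ range over the polynomials with rational coefficients. By a diagonal
extraction, Proposition~\ref{prop:wigner} gives a measure $m_f$ for each family
$v^\eps=f(\hat g)\Psi^\eps$. By Lemmata~\ref{lem:comm} and~\ref{lem:layer}, we may
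commute $f(\hat g)$ with $\op(a)$ in the limit:
\[
\big\langle f(\hat g)\op(a)\Psi^\eps,\op(b)\Psi^\eps\big\rangle
\longrightarrow\int ab\,dm_f .
\]
Taking $a=b$ shows that $m_f$ is real and that
$|\int a^2dm_f|\leqslant\sup_{\Sp}|f|\int a^2d\mu$. Hence $m_f=\ell_f\,\mu$ with
$|\ell_f|\leqslant\sup_{\Sp}|f|$.

For $z$ outside a single $\mu$-null set, the map $f\mapsto\ell_f(z)$ is
$\mathbb Q$-linear, is bounded by $\sup_{\Sp}|f|$, and sends $1$ to $1$. By the
theorems of Weierstrass and Riesz, it is the integral against a probability
measure $\nu_z$. This proves \eqref{eq:nu} for $\Phi=f(\omega)$. Replacing $a$ by
$\varphi a$ gives it for $\Phi=\varphi(x)f(\omega)$ with $\varphi$ smooth, and
uniform approximation on $K\times\Sp$ gives it for all $\Phi$.

For the last assertion, take $\Phi(x,\omega)=\big|\,|g(x)|\,\omega-g(x)\big|$ and
$a=b$. The left-hand side of \eqref{eq:nu} is then zero.
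\end{proof}

\subsection{Establishing the equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is Lemma~\ref{lem:tang}. Introduce the averaged field
\[
\overline G(z)=\int_{\Sp}G(x,\omega)\,\nu_z(d\omega),\qquad
Y=\partial_t+\xi\cdot\partial_x-\overline G\cdot\partial_\xi .
\]
With $\varphi=1$, \eqref{eq:mass} reads $\Re\langle S^\eps,u^\eps\rangle=0$. We
insert \eqref{eq:source} and pass to the limit by Lemmata~\ref{lem:layer}
and~\ref{lem:nu}. The result is $\int a\,Ya\,d\mu=0$, that is,
$\int Y(a^2)\,d\mu=0$. Hence
\begin{equation}\label{eq:Y}
\int Yc\,d\mu=0\qquad\text{for every test function $c$.}
\end{equation}
It remains to identify $Y$, up to $\mu$-null sets.

On $\Omega^c$ we have $x\notin\Lambda$ by Lemma~\ref{lem:tang}. So
$\overline G=\nabla V$ by Lemma~\ref{lem:nu}, and $Y=\partial_t+X$.

To treat $\Omega$, let $q=\nabla g_j\cdot\xi$ and take $c=h(q)a^2$ in \eqref{eq:Y}:
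\[
\int h'(q)\,(Yq)\,a^2\,d\mu=-\int h(q)\,Y(a^2)\,d\mu .
\]
By Lemma~\ref{lem:level}, $Yq=\nabla^2g_j(\xi,\xi)-\nabla g_j\cdot\overline G$
vanishes on $\{q=0\}$, which contains $\Omega$. This holds for every $j$, so
\begin{equation}\label{eq:normal}
\Pi^\perp\overline G=-\II(\xi,\xi)\qquad\text{on }\Omega .
\end{equation}
On the other hand, over $\Lambda$ we have
\[
\overline G=\nabla V_S+F\,\tg\int_{\Sp}\omega\,\nu_z(d\omega),
\]
and the last term is normal to $\Lambda$. Thus $\Pi\overline G=\Pi\nabla V_S$.
Together with \eqref{eq:normal}, this gives $Y=\partial_t+X_\Lambda$ on $\Omega$,
and \eqref{eq:Y} becomes \eqref{eq:dyn}. Finally, \eqref{eq:normal} is the
condition \eqref{eq:asym} for the measure
$\nu=\mathbf 1_\Omega\,\mu(dz)\,\nu_z(d\omega)$.
\end{proof}

\begin{remark}\label{rem:growth}
The growth bound on $V$ can be dropped. Given $a$, choose
$\theta\in C_0^\infty(\R^d)$ equal to $1$ within distance $1$ of $K$, and use
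$u^\eps=\op(a)(\theta\Psi^\eps)$ in \eqref{eq:mass}. The function $\theta\Psi^\eps$
solves the Schr\"odinger equation with a bounded potential, equal to $V$ on the
support of $\theta$, and with the source $-\frac{\eps^2}2[\Delta,\theta]\Psi^\eps$.
This source and $(1-\theta)\Psi^\eps$ are supported at distance at least $1$ from
$K$. By the rapid decay of $k_a$ and its derivatives, their images under $\op(a)$
are $\mathcal O(\eps^\infty)$. So \eqref{eq:source} and all the limits above are
unchanged.
\end{remark}

\section{An application of the asymmetry condition and an example}\label{sec:ex}

An average of unit vectors has norm at most $1$. Thus \eqref{eq:asym} gives the
following criterion, which is \cite[Theorem~1.7]{Ch} when $\Lambda$ is flat.

\begin{corollary}
The measure $\mu$ does not charge the part of $\R\times\Omega$ where
$|\Pi^\perp\nabla V_S+\II(\xi,\xi)|$ exceeds the operator norm of $F\,\tg$.
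\end{corollary}

We now show that $\II$ cannot be removed, either here or in \eqref{eq:asym}.

\begin{example}[A particle on a helix]\label{ex:helix}
Let $d=3$, $p=2$ and
\[
g(x)=(x_1-\cos x_3,\ x_2-\sin x_3),\qquad
V_S(x)=\tfrac12(x_1^2+x_2^2),\qquad F=\tfrac12 .
\]
Then $\nabla g$ has rank $2$ everywhere, and $0\leqslant V\leqslant C(1+|x|^2)$. The
set $\Lambda$ is a helix, tangent to the vector field $A(x)=(-x_2,x_1,1)$. On
$\Lambda$, the vector $\nabla V_S$ is normal and has length $1$, while $F\,\tg$ has
norm $1/\sqrt2$. Condition \eqref{eq:asym} without $\II$ would therefore force
$\mu(\R\times\Omega)=0$. We exhibit solutions whose whole mass stays on $\Omega$.

The screw motions generated by $A$ preserve $V$. So
$H^\eps=-\frac{\eps^2}2\Delta+V$ commutes with their generator
$J^\eps=-i\eps A\cdot\nabla$, and the expectations of both operators are conserved.
Since $\frac12|A|^2=V_S+\frac12$, the expectation of $H^\eps-J^\eps+\frac12$ is
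\[
Q^\eps(t)=\frac12\int_{\R^3}
\Big(\big|(-i\eps\nabla-A)\Psi^\eps_t\big|^2+|g|\,|\Psi^\eps_t|^2\Big)\,dx .
\]
Take $x_0=(1,0,0)\in\Lambda$, a function $v_0\in C_0^\infty(\R^3)$ of unit $L^2$
norm, and
\[
\Psi^\eps_0(x)=\eps^{-3/4}\,v_0\Big(\frac{x-x_0}{\sqrt\eps}\Big)\,
e^{\frac i\eps A(x_0)\cdot x}.
\]
Then $Q^\eps(t)=Q^\eps(0)=\mathcal O(\sqrt\eps)$. Hence every Wigner measure $\mu$
is carried by the set $\{g=0,\ \xi=A(x)\}$, which lies in $\R\times\Omega$.

No mass is lost in the limit. Indeed, conservation of energy bounds
$\|\eps\nabla\Psi^\eps_t\|_{L^2(\R^3)}$ uniformly, so none escapes to
$|\xi|=\infty$. The same bound and the continuity equation for $|\Psi^\eps|^2$ show
that the mass in $\{|x|>R\}$ is $\mathcal O((1+|t|)/R)$ for large $R$. Thus
$\mu([0,T]\times\Omega)=T$ for every $T>0$.

This contradicts the uncorrected condition, and also \cite[Theorem~1.7]{Ch} for
curved $\Lambda$. It agrees with Theorem~\ref{th:main}: on the support of $\mu$ one
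has $\II(\xi,\xi)=-(x_1,x_2,0)=-\nabla V_S$, so \eqref{eq:asym} reduces to
$\int\omega\,\nu(t,x,\xi,d\omega)=0$. The smooth force supplies exactly the
centripetal acceleration.
\end{example}

\end{document}
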